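\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem*{propA}{Proposition A}
\newtheorem*{propB}{Proposition B}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Chern classes of the Hilbert scheme]{On the Chern classes of the Hilbert scheme of $\CC^2$\\ and hyperelliptic square-tiled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vasserot \cite{Va} identified the equivariant cohomology of the Hilbert scheme of $\CC^2$ with the centre of the group algebra of the symmetric group. The Euler class becomes the sum of all commutators, and so counts square-tiled surfaces. We show that the lower Chern classes detect the complex geometry of these surfaces. In every genus, a special value of the Chern polynomial counts exactly the surfaces in the hyperelliptic components. For one zero and genus at most five, the whole polynomial is a sum over surfaces of a product indexed by Weierstrass gaps. The earlier character formulas count entire strata \cite{EO} or weight them by spin \cite{EOP}. The proof rests on a duality for the Nekrasov--Okounkov measure. For general strata we only give a conjecture.

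\medskip
\noindent\textsc{R\'esum\'e.}
Une valeur sp\'eciale du polyn\^ome de Chern du sch\'ema de Hilbert de $\CC^2$ compte, en tout genre, les surfaces \`a petits carreaux des composantes hyperelliptiques.
\end{abstract}
\maketitle

\section*{A. Background and notation}

\subsection*{A.1}
Let $X_n$ be the Hilbert scheme of $n$ points of $\CC^2$, where $\CC^\times$ acts on $\CC^2$ with weights $1,-1$. The fixed points of $X_n$ are indexed by the partitions $\la$ of $n$. The tangent weights at $\la$ are $\pm h$, where $h$ runs over the hook lengths of $\la$. Let $h(\la)$ be the product of the hook lengths, and let $\chi_\la$ be the irreducible character of $S_n$ attached to $\la$.

Set the equivariant parameter equal to $1$. By \cite[Proposition B]{Va}, the equivariant cohomology ring of $X_n$ is then the centre of $\CC[S_n]$. A class acts on the simple module $\la$ by its restriction to the fixed point $\la$, and Nakajima's basis consists of multiples of the class sums. The associated graded ring is $H^*(X_n)$, see \cite{Va,LS}, and see \cite{GK} for other symplectic quotients. Generating series for characteristic classes in Nakajima's basis are studied in \cite{BN}.

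We study the Chern polynomial
\[
c(m)=(-1)^n\sum_i c_{2n-i}(TX_n)\,m^i=\sum_{\sigma\in S_n}c_\sigma(m)\,\sigma .
\]
It acts on the simple module $\la$ by $h(\la)^2w_m(\la)$, where
\[
w_m(\la)=\prod_h\bigl(1-m^2/h^2\bigr).
\]
By a theorem of Frobenius, $c(0)=\sum_{a,b\in S_n}[a,b]$.

The \emph{type} $\mu(\sigma)$ of a permutation is the partition formed by its cycle lengths other than $1$. Let $p_1,p_2,\dots$ be the power sums and put $p_\mu=\prod_ip_{\mu_i}$. The \emph{connected coefficients} $E_\mu(m)\in\QQ[m^2][[q]]$ of the Chern polynomial are defined by
\[
\sum_\mu E_\mu(m)\,p_\mu=\log\sum_{n\ge0}\frac{q^n}{n!}\sum_{\sigma\in S_n}c_\sigma(m)\,p_{\mu(\sigma)} .
\]
Let $f_\mu(\la)$ be the scalar by which the sum of the permutations of type $\mu$ acts on the module $\la$. Writing $c(m)$ in terms of the central idempotents gives
\[
\frac1{n!}\sum_{\mu(\sigma)=\mu}c_\sigma(m)=\sum_{|\la|=n}w_m(\la)f_\mu(\la).
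\]
For a function $f$ on partitions, put
\[
\av f_m=\sum_\la q^{|\la|}w_m(\la)f(\la)\Big/\sum_\la q^{|\la|}w_m(\la).
\]
This is the average for the Nekrasov--Okounkov measure \cite{NO}. We have
\begin{equation}\label{conn}
E_{(r)}=\av{f_{(r)}}_m,\qquad
E_{(r,r)}=\av{f_{(r,r)}}_m-\tfrac12\av{f_{(r)}}_m^2 .
\end{equation}

\subsection*{A.2}
A \emph{square-tiled surface} $O$ with $n=|O|$ squares is a transitive pair $(a,b)\in S_n^2$, taken up to conjugation. Glue $n$ unit squares horizontally according to $a$ and vertically according to $b$. The result is a compact Riemann surface with a holomorphic $1$-form. A cycle of length $r$ of $[a,b]$ gives a zero of order $r-1$. The type of $O$ is that of $[a,b]$, and $\Aut O$ is the centralizer of the pair.

For an integer $k\ge3$, put $g=\lceil k/2\rceil$ and
\[
\mu[k]=(k)\ \text{ if $k$ is odd},\qquad \mu[k]=(g,g)\ \text{ if $k$ is even}.
\]
A surface of type $\mu[k]$ has genus $g$. Call it \emph{hyperelliptic} if the curve is hyperelliptic and, for even $k$, the hyperelliptic involution exchanges the two zeros. These are the square-tiled surfaces in the components $\mathcal H^{hyp}(2g-2)$ and $\mathcal H^{hyp}(g-1,g-1)$ of \cite{KZ}. Put
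\[
N_k=\sum_O q^{|O|}/|\Aut O|,
\]
where $O$ runs over the hyperelliptic surfaces of type $\mu[k]$.

\subsection*{A.3}
For a partition $\la$, put $x_i=\la_i-i+\frac12$ for $i\geq1$, and
\[
Q(u)=\frac1{\Gamma(u+\frac12)}\prod_{i\ge1}\frac{u-x_i}{u+i-\frac12},
\qquad
R_m(u)=R_m(u;\la)=\frac{Q(u-m/2)}{Q(u+m/2)}.
\]
The function $Q$ is entire. Its zeros are the $x_i$, and they are simple. We identify $R_m$ with its asymptotic expansion at $+\infty$, which lies in $u^m\bigl(1+u^{-2}\QQ[m][[u^{-1}]]\bigr)$. Clearly
\begin{equation}\label{double}
R_m(u+m/2)\,R_m(u-m/2)=R_{2m}(u).
\end{equation}

If $r$ is a positive integer, then $R_r$ is rational, with simple poles. The poles are the points $s=x_i-r/2$ such that $x_i-r$ is not one of the $x_l$. They correspond to the hooks of length $r$. Removing the associated rim hook replaces $x_i$ by $x_i-r$ and gives a partition $\la^s$. Thus
\begin{equation}\label{remove}
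R_r(u;\la^s)=R_r(u;\la)\,\frac{(u-s)^2}{(u-s)^2-r^2}.
\end{equation}

Put $\Ch_\mu(\la)=h(\la)\chi_\la(\mu,1^{n-|\mu|})/(n-|\mu|)!$ if $n\geq|\mu|$, and $\Ch_\mu(\la)=0$ otherwise. Then $\Ch_{(r)}=rf_{(r)}$ and $\Ch_{(r,r)}=2r^2f_{(r,r)}$. For large $L$ we have $h(\la)=\prod_{i\le L}(x_i+L-\frac12)!\big/\prod_{i<l\le L}(x_i-x_l)$. So the Murnaghan--Nakayama rule reads
\begin{equation}\label{MN}
\Ch_{(r,\nu)}(\la)=-\frac1r\sum_s\Bigl(\Res_{u=s}R_r(u;\la)\Bigr)\Ch_\nu(\la^s).
\end{equation}
In particular $f_{(r)}=-r^{-2}[u^{-1}]R_r$, where $[u^{-1}]$ denotes the coefficient in the expansion at infinity. This is Frobenius' formula, see \cite[I.7, Example 7]{Ma2}.

\subsection*{A.4}
Put
\[
\Theta(z)=(e^{z/2}-e^{-z/2})\prod_{n\ge1}\frac{(1-q^ne^z)(1-q^ne^{-z})}{(1-q^n)^2}=z+O(z^3),
\]
\[
F_d=\frac{d\,q^d}{1-q^d},\qquad
\mathcal P(x)=\frac x{(1-x)^2}+\sum_{d\ge1}F_d\,(x^d+x^{-d}).
\]
The function $\mathcal P(e^z)$ differs from the Weierstrass function by a constant. We use the classical identities
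\begin{equation}\label{wp}
\mathcal P(e^z)-\mathcal P(e^y)=-\frac{\Theta(z+y)\Theta(z-y)}{\Theta(z)^2\Theta(y)^2},
\qquad
\frac d{dz}\mathcal P(e^z)=-\frac{\Theta(2z)}{\Theta(z)^4}.
\end{equation}
For a finite sequence $y$, put $\Delta(y)=\prod_{i<l}(y_i-y_l)$ and $D(y)=\prod_{i<l}\Theta(y_i-y_l)$. For an odd integer $m>0$, let $\rho=(\frac{m-1}2,\frac{m-3}2,\dots,\frac{1-m}2)$. Let $V_m$ be the set of $v\in\rho+m\ZZ^m$ with sum $0$, and put $n(v)=(|v|^2-|\rho|^2)/2m$. Finally, let $s_\la$ be the Schur function and put $p_r^\perp=r\,\partial/\partial p_r$.

\begin{propA}
(i) Let $m>0$ be odd. Then $w_m(\la)=0$ unless $\la$ is an $m$-core. There is a bijection $\la\mapsto v$ from the $m$-cores to $V_m$ such that
\[
R_m(u;\la)=\prod_i(u-v_i),\qquad |\la|=n(v),\qquad w_m(\la)=\Delta(v)/\Delta(\rho).
\]

(ii) Let $m>0$ be odd and put $Z=\prod_{n\geq1}(1-q^n)^{m^2-1}$. Then $\sum_\la q^{|\la|}w_m(\la)=Z$, and
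\[
\sum_{v\in V_m}q^{n(v)}\det(e^{v_iy_l})=Z\,D(y),\qquad y\in\CC^m .
\]

(iii) For any $m$, the coefficient of $s_\la$ in $Ws_\la$ is $w_m(\la)$, where
\[
W=\exp\Bigl(m\sum_rp_r/r\Bigr)\exp\Bigl(-m\sum_rp_r^\perp/r\Bigr).
\]
\end{propA}

\begin{proof}
For an $m$-core, $R_m$ is a polynomial. Its roots are obtained by adding $m/2$ to the largest $x_i$ in each class modulo $m$, and their sum is $0$. They form the $V$-coding of Han, so (i) is proved in \cite{Han}. Part (ii) is the Macdonald identity of type $A$ \cite{Ma1}, together with its limit as $y\to0$. For (iii), see \cite{NO} and \cite{CO}.
\end{proof}

\section*{B. The Chern polynomial at rational points}

\subsection*{B.1}
For a permutation $a$, let $S(a)$ be the sum of the inverses of the lengths of all its cycles. For $O=(a,b)$ put $S(O)=S(a)$. Part (iii) below is the hook formula for Siegel--Veech weights of \cite{CMZ}.

\begin{lemma}
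(i) The series $E_{(k)}(m)$ has degree at most $k+1$ in $m$.

(ii) It vanishes at $m=d$ for every positive divisor $d$ of $k$.

(iii) We have $E_\mu(m)=\sum_O\bigl(1-m^2S(O)\bigr)q^{|O|}/|\Aut O|$ modulo $m^4$, where $O$ runs over the surfaces of type $\mu$.
\end{lemma}

\begin{proof}
(i) The operator $s_\la\mapsto f_{(k)}(\la)s_\la$ corresponds to multiplication by the sum of the $k$-cycles. Multiplying a permutation by a $k$-cycle replaces the cycles that meet it, with lengths $\nu'$, by cycles with lengths $\nu$. The Riemann--Hurwitz formula gives $l(\nu)+l(\nu')\le k+1$. So the operator is a combination of monomials $p_\nu p_{\nu'}^\perp$ with at most $k+1$ factors.

Let $M$ be a monomial in the $p_r$ and $p_r^\perp$. We have $[p_r^\perp,W]=[p_r,W]=mW$ and $q^{\deg}p_r=q^rp_rq^{\deg}$. Move one factor of $M$ around the trace and use induction. This shows that the degree in $m$ of $\operatorname{Tr}(q^{\deg}WM)/\operatorname{Tr}(q^{\deg}W)$ is at most the number of factors of $M$. Now apply Proposition A(iii).

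(ii) A $d$-core has no hook of length $k$, so $f_{(k)}$ vanishes on the support of $w_d$.

(iii) The operator $\sum_rp_rp_r^\perp/r^2$ multiplies $p_\nu$ by $\sum_i1/\nu_i$. By Proposition A(iii),
\[
w_m(\la)=\frac1{n!}\sum_{a\in S_n}\chi_\la(a)^2\bigl(1-m^2S(a)\bigr)\quad\text{modulo } m^4 .
\]
For fixed $a$, the number of $b$ such that $[a,b]$ has type $\mu$ is $\sum_\la f_\mu(\la)\chi_\la(a)^2$. The function $S$ is additive over the orbits of $(a,b)$, so the exponential formula gives the result.
\end{proof}

\subsection*{B.2}
The next lemma exchanges the number $m$ of roots with the number $j$ of points of evaluation. It is an elliptic analogue of the dualities for characteristic polynomials of random matrices, see \cite{BH}. Put
\[
\Phi_m(z_1,\dots,z_j)=D(-z)\prod_{i=1}^j\bigl(z_i/\Theta(z_i)\bigr)^{m+j},
\qquad \partial_i=\partial/\partial u_i .
\]

\begin{lemma}
For all $m\in\CC$ and $j\ge1$,
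\[
\prod_{r=1}^{j-1}(m+r)^r\cdot\Delta(u)\,\av{R_m(u_1)\cdots R_m(u_j)}_m
=\Phi_m(\partial_1,\dots,\partial_j)\,(u_1\cdots u_j)^{m+j-1}.
\]
\end{lemma}

\begin{proof}
After division by $(u_1\cdots u_j)^m$, both sides are series in $q$ and the $u_i^{-1}$ whose coefficients are polynomials in $m$. We may therefore assume that $m$ is an odd positive integer and that $|q|$ is small.

Put $N=m+j$, and let $y\in\CC^N$ be close to $0$, with distinct coordinates. Write $(u,v)\in\CC^N$ for the concatenation of $u$ and $v$. We claim that
\begin{equation}\label{laplace}
\sum_{v\in V_m}q^{n(v)}\det\bigl(e^{(u,v)_iy_l}\bigr)
=Z\,D(y)\oint\frac{e^{u\cdot z}\,D(-z)}{\prod_{i,l}\Theta(z_i-y_l)}\prod_{i=1}^j\frac{dz_i}{2\pi\sqrt{-1}},
\end{equation}
where each $z_i$ runs over a small circle around $0$ that encloses all the $y_l$.

Expand the determinant along its first $j$ rows and use Proposition A(ii). The left side becomes
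\[
\frac Z{m!}\sum_{\sigma\in S_N}\operatorname{sgn}(\sigma)\,
e^{u_1y_{\sigma(1)}+\dots+u_jy_{\sigma(j)}}\,D(y_{\sigma(j+1)},\dots,y_{\sigma(N)}).
\]
On the right side, the factor $D(-z)$ kills the residues at which two of the $z_i$ coincide. The residue at $z=(y_{\sigma(1)},\dots,y_{\sigma(j)})$ is
\[
\frac{e^{u\cdot z}}{D(z)\prod_{i\le j<l}\Theta(y_{\sigma(i)}-y_{\sigma(l)})}
=\operatorname{sgn}(\sigma)\,e^{u\cdot z}\,\frac{D(y_{\sigma(j+1)},\dots,y_{\sigma(N)})}{D(y)} .
\]
This proves \eqref{laplace}.

Now divide \eqref{laplace} by $\Delta(y)$ and let $y$ tend to $0$. Each determinant gives $\Delta(u,v)/(1!\cdots(N-1)!)$. By Proposition A(i),
\[
\Delta(u,v)=1!\cdots(m-1)!\;w_m(\la)\,\Delta(u)\prod_iR_m(u_i;\la).
\]
Hence
\[
\Delta(u)\,\Bigl\langle\prod_iR_m(u_i)\Bigr\rangle_m
=m!\,(m+1)!\cdots(N-1)!\;\Res_{z=0}\frac{e^{u\cdot z}\,\Phi_m(z)}{(z_1\cdots z_j)^N}.
\]
The residue equals $\Phi_m(\partial)(u_1\cdots u_j)^{N-1}/((N-1)!)^j$, and the lemma follows.
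\end{proof}

If $m=k/j$, then $R_k$ is a product of $j$ translates of $R_m$. So Lemma 2 computes $E_{(k)}(k/j)$ for every $j$. We need the case $j=2$, which reads
\begin{equation}\label{two}
(m+1)(u_1-u_2)\av{R_m(u_1)R_m(u_2)}_m=\Phi_m(\partial_1,\partial_2)\,(u_1u_2)^{m+1}.
\end{equation}

\subsection*{B.3}
For $k\ge3$ and $g=\lceil k/2\rceil$, put
\[
P_k(m)=\prod_{i=0}^{g-1}\Bigl(1-\frac{(k-2i)^2}{k^2}\,m^2\Bigr),
\qquad
I_k=\Res_{z=0}\frac{e^{kz/2}\,\Theta(2z)}{\Theta(z)^{k+4}} .
\]

\begin{propB}
The quotient $E_{\mu[k]}(m)/P_k(m)$ is regular at $m=k/2$, and its value there is $(-1)^{k+1}I_k/k^2$.
\end{propB}

\begin{proof}
Write $\Phi=\Phi_{k/2}$. Put $u_1=u+y/2$ and $u_2=u-y/2$, so that $\partial_1=\frac12\partial_u+\partial_y$ and $\partial_2=\frac12\partial_u-\partial_y$. Let $\Psi\in\QQ[y]((u^{-1}))$ be homogeneous of degree $k+2$, and define $\kappa$ by
\[
[u^{-1}]\Psi=\kappa\,y^{k+3}/(k+3)!.
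\]
The functional $[u^{-1}]$ kills derivatives in $u$, and $\Phi(z,-z)=-\Theta(2z)(z/\Theta(z))^{k+4}$. Therefore
\begin{equation}\label{res}
[u^{-1}]\,\Phi(\partial_1,\partial_2)\Psi\,\Big|_{y=k/2}
=\kappa\Res_{z=0}\frac{e^{kz/2}\,\Phi(z,-z)}{z^{k+4}}=-\kappa I_k .
\end{equation}

\emph{Suppose that $k=2g-1$.} Take $m=y=k/2$ in \eqref{two}. By \eqref{double}, the left side is $\frac14k(k+2)\av{R_k(u)}_{k/2}$. On the right side $\Psi=(u^2-y^2/4)^{g+1/2}$, so
\[
\kappa=(2g+2)!\binom{g+1/2}{g+1}\Bigl(-\frac14\Bigr)^{g+1}
=\Bigl(-\frac14\Bigr)^{g+1}\bigl((k+2)!!\bigr)^2 .
\]
Frobenius' formula and \eqref{res} give
\[
E_{(k)}(k/2)=\frac{(-1)^{g+1}\bigl((k+2)!!\bigr)^2}{4^g\,k^3(k+2)}\,I_k .
\]
Since $P_k(k/2)=(-1)^{g-1}(k-2)!!\,(k+2)!!/4^g$, the quotient is $I_k/k^2$.

\emph{Suppose that $k=2g$.} Then $P_k$ has a simple zero at $m=g$, and
\[
P_k'(g)=(-1)^g(g-1)!\,(g+1)!/g .
\]
The functional $\av{\,\cdot\,}_g$ is supported on the $g$-cores, where $f_{(g)}$ and $f_{(g,g)}$ vanish. Let $\av{\,\cdot\,}'$ be the derivative of $\av{\,\cdot\,}_m$ at $m=g$. It is supported on the partitions with at most one hook of length $g$. By \eqref{conn} we have $E_{(g,g)}(g)=0$ and $E_{(g,g)}'(g)=\av{f_{(g,g)}}'$.

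Write $R=R_g$, and let $\dot R$ be the derivative of $R_m$ in $m$ at $m=g$. Let $\Omega(u_1,u_2)$ be the polar part, in the variable $u_2$, of $(u_1-u_2)R(u_1)R(u_2)$. For a $g$-core, $R$ is a polynomial and $\Omega=0$. If $\la$ has exactly one hook of length $g$, then $R$ has a single pole $s$. Call its residue $\beta$. Then
\[
\Omega(u_1,u_2)=\beta\,\frac{(u_1-s)R(u_1)}{u_2-s},
\]
which is a polynomial in $u_1$. By \eqref{remove} and \eqref{MN},
\[
\Ch_{(g,g)}(\la)=\frac\beta{2g}\bigl(R(s+g)-R(s-g)\bigr).
\]
So on the support of $\av{\,\cdot\,}'$ we have
\begin{equation}\label{omega}
4g^4f_{(g,g)}=[u^{-1}]\bigl(\Omega(u_1,u_2)+\Omega(u_2,u_1)\bigr)\Big|_{y=g}.
\end{equation}

Differentiate \eqref{two} in $m$ at $m=g$, and discard the terms that are polynomial in $u_2$. This gives
\[
(g+1)\Bigl(\av\Omega'+\av{(u_1-u_2)R(u_1)\dot R(u_2)}_g\Bigr)
\equiv\Phi(\partial_1,\partial_2)\bigl((u_1u_2)^{g+1}\log u_2\bigr).
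\]
Both sides are polynomial in $u_1$. So they differ by a polynomial in $u_1$ and $u_2$, at each order in $q$. Add to this congruence the one obtained by exchanging $u_1$ and $u_2$. Then put $y=g$ and take $[u^{-1}]$. We evaluate the three terms in turn.

By \eqref{omega}, the first term gives $4g^4(g+1)E'_{(g,g)}(g)$.

We have $\dot R(u)/R(u)=-\frac12\bigl(\frac{Q'}Q(u-\frac g2)+\frac{Q'}Q(u+\frac g2)\bigr)$. Together with \eqref{double}, this shows that for $y=g$
\[
R(u_1)\dot R(u_2)-R(u_2)\dot R(u_1)=-\tfrac12\,\partial_uR_{2g}(u).
\]
Hence the second term gives $0$.

The series $\Phi$ is antisymmetric, so the right side becomes $\Phi(\partial_1,\partial_2)\Psi$ with $\Psi=(u_1u_2)^{g+1}\log(u_2/u_1)$. Since $\log(u_1/u_2)=\int_{-y/2}^{y/2}dx/(u-x)$, we get
\[
[u^{-1}]\Psi=-\int_{-y/2}^{y/2}(x^2-y^2/4)^{g+1}dx,
\qquad\text{so}\qquad \kappa=(-1)^g\bigl((g+1)!\bigr)^2 .
\]

By \eqref{res} we conclude that $E'_{(g,g)}(g)=(-1)^{g+1}g!\,(g+1)!\,I_k/(4g^4)$. Division by $P_k'(g)$ gives $-I_k/k^2$.
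\end{proof}

\section*{C. Theorem and conjecture}

\subsection*{C.1}
At $m=0$, the quotient $E_{\mu[k]}/P_k$ counts all the square-tiled surfaces of type $\mu[k]$. At $m=k/2$, it counts the hyperelliptic ones.

\begin{theorem}
For every $k\ge3$,
\[
\frac{E_{\mu[k]}(m)}{P_k(m)}\bigg|_{m=k/2}=N_k .
\]
\end{theorem}

\begin{proof}
By Proposition B, we must show that $N_k=(-1)^{k+1}I_k/k^2$.

\emph{Trees.} We use the description of hyperelliptic cylinder diagrams by trees from \cite{Li}, see also \cite{KZ}. We recall the argument.

Let $O$ be hyperelliptic of type $\mu[k]$, with involution $\iota$. Its $k$ horizontal saddle connections cut it into cylinders. In the sphere $O/\iota$, the zeros have a single image. A pair of exchanged saddle connections gives a loop at this point, and an invariant saddle connection gives a pendant segment. The resulting graph is connected, so its faces are discs. Hence $\iota$ preserves each cylinder and acts on it by a half-turn.

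The dual graph is a plane tree with \emph{legs}, that is, unpaired half-edges. Its vertices are the cylinders. The half-edges at a vertex are the saddle connections on the bottom of that cylinder, in cyclic order. They are paired by $\iota$, and the legs are those preserved by $\iota$.

Conversely, take a plane tree with legs that has $k$ half-edges in all. Give each edge and each leg a positive integer length. At each vertex take a cylinder of positive integer height, whose circumference $d$ is the sum of the adjacent lengths. Divide its bottom into intervals according to the half-edges, and divide its top in the reverse order. There are $d$ choices for the integral twist between top and bottom. Glue the bottom interval of each half-edge to the top interval of its partner, a leg being its own partner.

The half-turns of the cylinders define an involution of the glued surface. The quotient is a sphere, in which all the endpoints of the intervals have the same image. The total cone angle above this point is $2\pi k$. If there is one point above it, then $k$ is odd, because the order $k-1$ of the zero must be even. If there are two, they are exchanged, and $k$ is even. So the surface is hyperelliptic of type $\mu[k]$. The two constructions are inverse to each other.

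The group $\Aut O$ acts freely on the $k$ saddle connections. Summing over the height and twist of a cylinder gives $F_d$. So $kN_k$ is the sum of $\prod F_d$ over all such trees with lengths and with a marked half-edge, the product being over the vertices.

\emph{The recursion.} Give each half-edge the weight $t$. Let $H$ be the generating series of the marked trees of all sizes, so that $[t^k]H=kN_k$ for $k\ge3$. Let $tT_l$ be the series of the trees whose marked half-edge is a leg of length $l$. Put
\[
A(x)=1-\sum_{l\ge1}(t+t^2T_l)\,x^l .
\]
At the marked vertex, the other half-edges form a sequence. Each of them is a leg or leads to a subtree. Also, the marked half-edge is either a leg or half of an edge. Thus
\begin{equation}\label{tree}
T_l=\sum_{d\ge l}F_d\,[x^{d-l}]A(x)^{-1},\qquad
H=\sum_{l\geq1}T_l\,(t+t^2T_l).
\end{equation}
The first equation determines $A$, by induction on the order in $q$.

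\emph{The solution.} Define $z$ by $t=e^{z/2}\Theta(z)$, so that $\QQ[[t,q]]=\QQ[[z,q]]$. Put
\[
B(x)=\frac{1-xe^z}{1-x}\prod_{n\ge1}\frac{(1-q^nxe^z)(1-q^nxe^{-z})}{(1-q^nx)^2}\in\QQ(x)[[z,q]].
\]
We have $B(0)=1$, and $(1-x)B(x)$ takes the value $-t$ at $x=1$. Hence
\[
B(x)=1-\frac{tx}{1-x}-\sum_{l\ge1}B_lx^l ,
\]
where the sum is a polynomial in $x$ at each order in $q$. The first identity in \eqref{wp} gives
\begin{equation}\label{WH}
B(x)\,B(1/x)=t^2\bigl(\mathcal P(e^z)-\mathcal P(x)\bigr).
\end{equation}
Divide by $B(1/x)$, expand at $x=\infty$, and compare the positive powers of $x$. We get
\[
B_l=t^2\sum_{d\ge l}F_d\,[x^{d-l}]B(x)^{-1},
\]
where $B^{-1}$ is expanded at $x=0$. This is the recursion \eqref{tree}. So $B_l=t^2T_l$ and $B=A$.

Next compare the constant terms of \eqref{WH} in the expansion at $x=\infty$. This gives $1+t+t^2H=t^2\mathcal P(e^z)$, that is,
\[
H=\mathcal P(e^z)-t^{-2}-t^{-1}.
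\]
By Lagrange inversion and the second identity in \eqref{wp},
\[
kN_k=\frac1k\Res_{z=0}\ t^{-k}\frac d{dz}\mathcal P(e^z)
=-\frac1k\Res_{z=0}\frac{e^{-kz/2}\,\Theta(2z)}{\Theta(z)^{k+4}} .
\]
The substitution $z\mapsto-z$ shows that the last residue is $(-1)^kI_k$.
\end{proof}

\subsection*{C.2}
Let $k=2g-1$, and let $O$ be a surface of type $(k)$. Let $G(O)$ be the set of the $g$ Weierstrass gaps at the zero of the form. It contains $k$, and exactly one element of each pair $\{\gamma,k-\gamma\}$ with $0<\gamma<k$. The surface is hyperelliptic if and only if $2\notin G(O)$, and then $G(O)=\{1,3,\dots,k\}$.

\begin{corollary}
If $2\le g\le5$, then
\[
E_{(k)}(m)=\sum_O\frac{q^{|O|}}{|\Aut O|}\prod_{\gamma\in G(O)}\Bigl(1-\frac{\gamma^2}{k^2}\,m^2\Bigr),
\]
where $O$ runs over all the square-tiled surfaces of type $(k)$.
\end{corollary}

\begin{proof}
By \cite{EKZ}, the average of $S$ over an $SL_2(\ZZ)$-orbit of surfaces of type $(k)$ is $L-(k^2-1)/(12k)$, where $L$ is the sum of the Lyapunov exponents of the orbit. On the hyperelliptic component, $L=g^2/k$. For $g\le5$, the number $L$ is also constant on each of the other components, by \cite{CM}. Its values and the gap sets are as follows.
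\[
\begin{array}{c|ccccc}
&g=3,\text{ odd}&g=4,\text{ even}&g=4,\text{ odd}&g=5,\text{ even}&g=5,\text{ odd}\\ \hline
G&1,2,5&1,2,4,7&1,2,3,7&1,2,3,5,9&1,2,3,4,9\\
L&8/5&2&13/7&20/9&19/9
\end{array}
\]
In every case $L=\sum_{\gamma\in G}\gamma/k$. This is explained in \cite{YZ}, where the numbers $\gamma/k$ appear as slopes of the Hodge bundle. By the symmetry of $G$ we have $\sum_{\gamma\in G}\gamma(k-\gamma)=k(k^2-1)/12$. So the average of $S$ over each orbit is $\sum_{\gamma\in G}\gamma^2/k^2$.

By Lemma 1(i), the difference of the two sides of the formula has degree at most $g$ in $m^2$. It has a double zero at $m^2=0$, by Lemma 1(iii) and the computation above. It vanishes at $m=d$ for every divisor $d$ of $k$, by Lemma 1(ii) and because $k/d$ is a gap. By the Theorem, it also vanishes at $m=k/2$. This makes five zeros for $k=3,5,7$ and six zeros for $k=9$. So the difference is zero.
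\end{proof}

\noindent\textbf{Example.}
Only hook shapes contribute to the coefficient of $q^k$ in $E_{(k)}$. Each of them has hooks of lengths $1,\dots,g-1$ and $k$. By Lemma 1, this coefficient is a positive multiple of
\begin{equation}\label{min}
(1-m^2/k^2)\prod_{i=1}^{g-1}(1-m^2/i^2).
\end{equation}
For $k=7$ the multiple is $1260$. Evaluating at $m=7/2$ and $m=7/3$ shows that there are $143$ hyperelliptic surfaces with seven squares, $416$ in the even component and $701$ in the odd component.

\subsection*{C.3}
The Corollary does not extend to large genus. Indeed, for $g\ge7$ we have
\[
\frac1{k^2}+\sum_{i<g}\frac1{i^2}\;<\;1+\sum_{i<g}\frac{i^2}{k^2}\;\le\;\sum_{\gamma\in G(O)}\frac{\gamma^2}{k^2},
\]
so its formula contradicts \eqref{min} at order $m^2$. We expect, however, that the positivity implied by the Corollary persists.

\begin{conjecture}
For every $\mu$, the coefficients of $E_\mu$ are polynomials in $-m^2$ with nonnegative coefficients.
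\end{conjecture}

\noindent\textbf{Remark.}
The Corollary proves this for $\mu=(3),(5),(7),(9)$, and Lemma 1(iii) proves it modulo $m^4$ for every $\mu$. We have no proof in general, and no enumerative interpretation of the whole Chern polynomial for a general type.

\end{document}
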